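\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Su}{\mathbb S^1}
\newcommand{\T}{\mathbb T^2}
\newcommand{\nA}{\nabla_{\!\mathbf A}}
\newcommand{\nrm}[2]{\|{#1}\|_{#2}}
\newcommand{\nrmT}[2]{\|{#1}\|_{\mathrm L^{#2}(\T)}}
\newcommand{\iS}[1]{\int_{\Su}{#1}\,d\sigma}

\begin{document}

\title[Aharonov-Bohm interpolation inequalities]{Optimal Aharonov-Bohm interpolation inequalities from Parseval's identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bonheure, Dolbeault, Esteban, Laptev and Loss on symmetry and symmetry breaking for subquadratic magnetic interpolation inequalities on the circle. Earlier arguments rely on two sharp nonlinear inequalities, obtained by a flow or from an Euler-Lagrange equation. We show that both follow from Parseval's identity at flux $1/2$, one by a choice of the phase and the other by a further affine change of the unknown function. The optimal range and the equality cases come out of the same computation. The optimal inequality on the torus and the associated magnetic Hardy inequalities in dimensions $2$ and $3$ are recovered as consequences.
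\end{abstract}

\subjclass[2020]{Primary: 26D10, 81Q10. Secondary: 35J10, 35P30, 46E35}
\maketitle

\section{Introduction}\label{Sec:Intro}

A magnetic field couples the modulus of a wave function to its phase. This makes it hard to decide whether a minimizer is symmetric, even in a linear problem such as the magnetic Faber-Krahn inequality of Erd\H os~\cite{Erdos}. One of the few nonlinear models with a complete answer is the \emph{magnetic ring}, which describes a particle on a circle surrounding an Aharonov-Bohm solenoid~\cite{AB}. The ring is also the angular part of the Aharonov-Bohm operator in the plane, so that its inequalities yield extensions of the \emph{magnetic Hardy inequality} of Laptev and Weidl~\cite{LW}.

Let $\nrm\cdot q$ denote the $\mathrm L^q$ norm on $\Su=\R/2\pi\Z$ for the probability measure $d\sigma=d\theta/(2\pi)$. Given a flux $a\in[0,1/2]$, an exponent $p\in(1,2)$ and $\mu>0$, let $\lambda_{a,p}(\mu)$ be the largest constant in the \emph{subquadratic magnetic interpolation inequality}
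\begin{equation}\label{Magnetic}
\nrm{\psi'-i\,a\,\psi}2^2+\mu\,\nrm\psi p^2\ge\lambda_{a,p}(\mu)\,\nrm\psi2^2\quad\forall\,\psi\in\mathrm H^1(\Su,\C)\,.
\end{equation}
Bonheure, Dolbeault, Esteban, Laptev and Loss proved in~\cite[Section~3.1]{BDELL} that constant functions are optimal if and only if
\[
\mu\,(2-p)+4\,a^2\le1\,,
\]
and that there are then no other optimal functions. Their paper covers several settings. We regard this \emph{rigidity} result as its main theorem: it comes first among the results which they single out, and their theorem on the torus and their subquadratic Hardy inequalities rest on it. Our aim is to simplify its proof.

\medskip The argument of~\cite{BDELL} is modelled on the case $p>2$, due to Dolbeault, Esteban, Laptev and Loss~\cite{DELL}. One shows that a minimizer exists and does not vanish, and removes its phase with the Euler-Lagrange equations. One then invokes two sharp inequalities for nonnegative functions $u\in\mathrm H^1(\Su)$,
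\begin{align}
4\,\nrm{u'}2^2+\nrm{u^{-1}}2^{-2}&\ge\nrm u2^2\,,\label{EHL}\\
(2-p)\,\nrm{u'}2^2+\nrm up^2&\ge\nrm u2^2\,.\label{BE}
\end{align}
The shortest route that we know in the literature is to use~\cite[Lemmas~1 and~2]{BDELL2}, where the phase is removed without reference to a minimizer of~\eqref{Magnetic}. See also~\cite[Appendix~B]{CGL} for a recent treatment of a quartic inequality. This route still takes~\eqref{EHL} and~\eqref{BE} as inputs, and this is where the difficulty lies.

Exner, Harrell and Loss obtained~\eqref{EHL} in~\cite[Section~IV]{EHL} by a compactness argument and the integration of a nonlinear differential equation. Inequality~\eqref{BE} goes back to the \emph{carr\'e du champ} method of Bakry and \'Emery~\cite{BE}. Both can be proved by differentiating along a diffusion flow and letting time go to infinity: see~\cite{DGJ},~\cite{DELL} and~\cite[Section~3.2]{BDELL}. For rigidity at the threshold, one needs information on the equality cases as well.

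\medskip The proof below assumes neither inequality and involves no flow, no compactness and no differential equation. It has three steps.
\begin{itemize}
\item Lemma~\ref{Lem:Phase} gives the least magnetic energy of a function with prescribed modulus. For $a=1/2$, it turns Parseval's identity into~\eqref{EHL}.
\item Proposition~\ref{Prop:BE} shows that~\eqref{BE}, with its equality cases, follows from~\eqref{EHL} \emph{applied to a decreasing affine function of $u$}. All that has to be checked is the sign of a third derivative.
\item Theorem~\ref{Thm:Main}, the rigidity result, follows by adding the two inequalities.
\end{itemize}

The second step is, to our knowledge, new. The idea of bounding the nonlinear term by a function which has a contact of order three with it appears in the work of Frank and Ivanisvili~\cite{FI} on logarithmic Sobolev inequalities on cycles. Their majorant is a cubic polynomial, which calls for a separate cubic Sobolev inequality. Ours is chosen so that the required integral inequality is~\eqref{EHL}, which is already at hand. The other ingredients are known. Lemma~\ref{Lem:Phase} is in substance in~\cite{DELL,BDELL2}, and its Cauchy-Schwarz step is in~\cite{EHL}. Benguria and Loss~\cite{BL} attach a phase to a positive function and expand the product in a Fourier series in their study of ovals. The third step is the one of~\cite{DELL,BDELL}.

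\medskip Sections~\ref{Sec:Prelim} and~\ref{Sec:Sub} contain the whole proof of the main theorem. In Section~\ref{Sec:Cons} we derive the results on the torus and the Hardy inequalities, and comment on the exponents $p=1$ and $p>2$. We do not revisit the superquadratic estimates of~\cite{BDELL} on $\mathbb S^2$, $\R^2$ and $\R^3$.

\section{Set-up and preliminary results}\label{Sec:Prelim}

In this section we minimize over the phase (Section~\ref{Sec:Phase}) and deduce~\eqref{EHL} (Section~\ref{Sec:Half}). Functions in $\mathrm H^1(\Su)$ are taken continuous. If $u(\theta_0)=0$, then $|u(\theta)|^2\le2\pi\,\nrm{u'}2^2\,|\theta-\theta_0|$ by the Cauchy-Schwarz inequality. Hence
\begin{equation}\label{Zero}
\iS{u^{-2}}=+\infty\quad\mbox{if $u\in\mathrm H^1(\Su,\R)$ has a zero}\,,
\end{equation}
and $\nrm{u^{-1}}2^{-2}$ is then understood to be $0$.

\subsection{The magnetic energy at fixed modulus}\label{Sec:Phase}

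\begin{lemma}\label{Lem:Phase}
Let $a\in[0,1/2]$. For any nonnegative $u\in\mathrm H^1(\Su)$, we have
\[
\min\Big\{\nrm{\psi'-i\,a\,\psi}2^2\,:\,\psi\in\mathrm H^1(\Su,\C)\,,\;|\psi|=u\Big\}=\nrm{u'}2^2+a^2\,\nrm{u^{-1}}2^{-2}\,.
\]
\end{lemma}
\begin{proof}
If $u>0$, the admissible functions are $\psi=u\,e^{iS}$ with $S\in\mathrm H^1(0,2\pi)$ real and $n:=\iS{S'}\in\Z$. We have $|\psi'-i\,a\,\psi|^2=|u'|^2+u^2\,(S'-a)^2$ and
\[
a^2\le(n-a)^2=\Big(\iS{(S'-a)}\Big)^2\le\nrm{u^{-1}}2^2\iS{u^2\,(S'-a)^2}\,.
\]
Equality holds for $S'=a-a\,\nrm{u^{-1}}2^{-2}\,u^{-2}$, which has mean $n=0$.

If $u$ has a zero, say at $\theta=0$, we use $u=|e^{-ia\theta}\,\psi|$ to get $|u'|\le|\psi'-i\,a\,\psi|$ a.e. Equality holds for $\psi=u\,e^{ia\theta}$ on $[0,2\pi]$, which is admissible since it vanishes at both ends.
\end{proof}

It follows that $\lambda_{a,p}(\mu)$ is also the optimal constant in the scalar inequality
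\begin{equation}\label{Scalar}
\nrm{u'}2^2+a^2\,\nrm{u^{-1}}2^{-2}+\mu\,\nrm up^2\ge\lambda_{a,p}(\mu)\,\nrm u2^2\quad\forall\,u\in\mathrm H^1(\Su,\R)\,,
\end{equation}
in which $u$ can be replaced by $|u|$ without changing any term. Moreover, if $\psi$ is optimal for~\eqref{Magnetic}, then $|\psi|$ is optimal for~\eqref{Scalar}.

\subsection{The ground state energy at flux \texorpdfstring{$1/2$}{1/2}}\label{Sec:Half}

For $\psi=\sum_{n\in\Z}c_n\,e^{in\theta}$ in $\mathrm H^1(\Su,\C)$ and $a\in[0,1/2]$, Parseval's identity gives
\begin{equation}\label{Parseval}
\nrm{\psi'-i\,a\,\psi}2^2=\sum_{n\in\Z}(n-a)^2\,|c_n|^2\ge a^2\,\nrm\psi2^2\,.
\end{equation}
If $a<1/2$, there is equality only for constant functions.

\begin{corollary}\label{Cor:EHL}
Inequality~\eqref{EHL} holds for any nonnegative $u\in\mathrm H^1(\Su)$.
\end{corollary}
\begin{proof}
Take $a=1/2$ and apply~\eqref{Parseval} to the minimizing function of Lemma~\ref{Lem:Phase}.
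\end{proof}

\section{Subquadratic interpolation inequalities on the circle}\label{Sec:Sub}

Here we pass from~\eqref{EHL} to~\eqref{BE} (Sections~\ref{Sec:Pointwise} and~\ref{Sec:NonMagnetic}) and prove the main theorem (Section~\ref{Sec:Rigidity}). We fix $p\in(1,2)$ and set
\[
k:=\frac{p-1}3\,,\quad w(s):=1-k\,(s-1)\,.
\]

\subsection{A pointwise estimate}\label{Sec:Pointwise}

The value of $k$ is the one for which the two terms below agree up to order three at $s=1$.

\begin{lemma}\label{Lem:Pointwise}
If $s\ge0$, $s\neq1$ and $w=w(s)>0$, then
\[
D(s):=\frac1{4\,k^2}\Big(w-\frac1w\Big)^2-\frac1{2-p}\Big(s^2-1-\frac2p\,\big(s^p-1\big)\Big)>0\,.
\]
\end{lemma}
\begin{proof}
We have $D(1)=D'(1)=0$ and, for $s>0$,
\[
D''(s)=\frac{1+3\,w^{-4}}2-2\,\frac{1-(p-1)\,s^{p-2}}{2-p}\,,\quad D'''(s)=2\,(p-1)\,\big(w^{-5}-s^{p-3}\big)\,.
\]
If $s>1$, then $w^{-5}>1>s^{p-3}$, and both inequalities are reversed if $s<1$. Since $D''(1)=0$, we get $D''(s)>0$ for $s\neq1$. Thus $D$ is strictly convex, with minimum $0$ at $s=1$.
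\end{proof}

\subsection{The non-magnetic inequality}\label{Sec:NonMagnetic}

\begin{proposition}\label{Prop:BE}
Inequality~\eqref{BE} holds for any nonnegative $u\in\mathrm H^1(\Su)$, and it is strict unless $u$ is constant.
\end{proposition}
\begin{proof}
Constants give equality, so let $u$ be non-constant. The function $w(t\,u)=1+k-k\,t\,u$ is positive for $0\le t<T:=(1+k)/(k\,\max u)$ and has a zero for $t=T$. The integral $\iS{w(t\,u)^{-2}}$ is continuous in $t\in[0,T)$ and less than $1$ at $t=0$. It tends to $+\infty$ as $t\to T$, by~\eqref{Zero} and monotone convergence, and so equals $1$ for some $t\in(0,T)$. Since~\eqref{BE} is homogeneous, we may replace $u$ by $t\,u$ and assume that
\[
v:=w(u)>0\quad\mbox{and}\quad\nrm{v^{-1}}2=1\,.
\]
Corollary~\ref{Cor:EHL} applied to $v$ reads
\[
4\,k^2\,\nrm{u'}2^2=4\,\nrm{v'}2^2\ge\nrm v2^2-1=\iS{\Big(v-\frac1v\Big)^2}\,.
\]
By Lemma~\ref{Lem:Pointwise}, and because $u\not\equiv1$, we obtain
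\[
(2-p)\,\nrm{u'}2^2>\nrm u2^2-1-\frac2p\,\big(\nrm up^p-1\big)\ge\nrm u2^2-\nrm up^2\,.
\]
The last step is Bernoulli's inequality $X^{2/p}\ge1+\frac2p\,(X-1)$ with $X=\nrm up^p$.
\end{proof}

\subsection{Rigidity and symmetry breaking}\label{Sec:Rigidity}

\begin{theorem}[\cite{BDELL}]\label{Thm:Main}
Assume that $1<p<2$, $0\le a\le1/2$ and $\mu>0$.
\begin{enumerate}
\item[(i)] For $\mu\,(2-p)+4\,a^2\le1$, we have $\lambda_{a,p}(\mu)=a^2+\mu$, and the optimal functions in~\eqref{Magnetic} and in~\eqref{Scalar} are exactly the constants.
\item[(ii)] For $\mu\,(2-p)+4\,a^2>1$, we have $\lambda_{a,p}(\mu)<a^2+\mu$, and no nonzero constant is optimal in either inequality.
\end{enumerate}
\end{theorem}
\begin{proof}
For a nonnegative $u\in\mathrm H^1(\Su)$, let
\[
\mathcal F[u]:=\nrm{u'}2^2-a^2\,\big(\nrm u2^2-\nrm{u^{-1}}2^{-2}\big)-\mu\,\big(\nrm u2^2-\nrm up^2\big)\,.
\]
This is the left-hand side of~\eqref{Scalar} minus $(a^2+\mu)\,\nrm u2^2$, and it vanishes on constants.

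(i) If $u$ is not constant, Corollary~\ref{Cor:EHL} and Proposition~\ref{Prop:BE} give
\[
\mathcal F[u]>\big(1-4\,a^2-\mu\,(2-p)\big)\,\nrm{u'}2^2\ge0\,.
\]
Hence $\lambda_{a,p}(\mu)=a^2+\mu$ and only constants are optimal in~\eqref{Scalar}. An optimal $\psi$ in~\eqref{Magnetic} has therefore constant modulus, so that $\nrm\psi p=\nrm\psi2$ and there is equality in~\eqref{Parseval}. As the assumption forces $a<1/2$, the function $\psi$ is constant.

(ii) Let $u_\varepsilon=1+\varepsilon\cos\theta$. For any $r\neq0$, we have $\big(\iS{u_\varepsilon^r}\big)^{2/r}=1+\frac12\,(r-1)\,\varepsilon^2+o(\varepsilon^2)$. Taking $r=2$, $-2$ and $p$, we find that
\[
\mathcal F[u_\varepsilon]=\tfrac12\,\big(1-4\,a^2-\mu\,(2-p)\big)\,\varepsilon^2+o(\varepsilon^2)\,,
\]
which is negative for small $\varepsilon\neq0$. Hence $\lambda_{a,p}(\mu)<a^2+\mu$.
\end{proof}

\section{Consequences and extensions}\label{Sec:Cons}

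Sections~\ref{Sec:Torus} and~\ref{Sec:Hardy} follow the deductions of~\cite[Sections~3.2 and~3.3]{BDELL}. We include them to show that they need no further nonlinear inequality. Sections~\ref{Sec:One} and~\ref{Sec:Super} deal with other exponents.

\subsection{Magnetic interpolation inequalities on \texorpdfstring{$\T$}{T2}}\label{Sec:Torus}

We equip $\T=\Su\times\Su\ni(x,y)$ with its uniform probability measure. Let $\Lambda_{a,p}(\mu)$ be the largest constant such that, for all $\psi\in\mathrm H^1(\T,\C)$,
\begin{equation}\label{Torus}
\nrmT{\partial_x\psi}2^2+\nrmT{\partial_y\psi-i\,a\,\psi}2^2+\mu\,\nrmT\psi p^2\ge\Lambda_{a,p}(\mu)\,\nrmT\psi2^2\,.
\end{equation}

\begin{theorem}[\cite{BDELL}]\label{Thm:Torus}
Let $p$, $a$ and $\mu$ be as in Theorem~\ref{Thm:Main}. If $\mu\,(2-p)\le1$, then $\Lambda_{a,p}(\mu)=\lambda_{a,p}(\mu)$ and optimal functions in~\eqref{Torus} do not depend on $x$. The identity $\Lambda_{a,p}(\mu)=a^2+\mu$ holds exactly when $\mu\,(2-p)+4\,a^2\le1$, in which case the optimal functions are the constants.
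\end{theorem}
\begin{proof}
Functions of $y$ alone show that $\Lambda_{a,p}(\mu)\le\lambda_{a,p}(\mu)$ for all $\mu>0$. Let $\mu\,(2-p)\le1$ and $v(x):=\nrm{\psi(x,\cdot)}p$. Since $\nrm\cdot p$ is $1$-Lipschitz on $\mathrm L^2(\Su)$, we have $v\in\mathrm H^1(\Su)$ and $|v'(x)|\le\nrm{\partial_x\psi(x,\cdot)}2$ a.e. By~\eqref{Magnetic} in the variable $y$, the left-hand side of~\eqref{Torus} exceeds $\lambda_{a,p}(\mu)\,\nrmT\psi2^2$ by at least
\begin{equation}\label{Excess}
\nrmT{\partial_x\psi}2^2-\mu\,\big(\nrm v2^2-\nrm vp^2\big)\ge\nrmT{\partial_x\psi}2^2-\mu\,(2-p)\,\nrm{v'}2^2\ge0\,.
\end{equation}
If the left-hand side of~\eqref{Excess} vanishes, then $v$ is constant by Proposition~\ref{Prop:BE}, and so $\partial_x\psi=0$. The remaining claims follow from Theorem~\ref{Thm:Main}.
\end{proof}

\subsection{Magnetic Hardy inequalities on \texorpdfstring{$\R^2$ and $\R^3$}{R2 and R3}}\label{Sec:Hardy}

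On $\R^3$, with cylindrical coordinates $(\rho,\theta,z)$, the Aharonov-Bohm magnetic gradient satisfies
\[
|\nA\psi|^2=|\partial_\rho\psi|^2+|\partial_z\psi|^2+\rho^{-2}\,|\partial_\theta\psi-i\,a\,\psi|^2\,.
\]
On $\R^2$ the variable $z$ is absent.

\begin{corollary}[\cite{BDELL}]
Let $d\in\{2,3\}$, $a\in[0,1/2]$, $p\in(1,2)$ and $\mu=(1-4\,a^2)/(2-p)$. Let $\phi\ge0$ on $\Su$ satisfy $\nrm{\phi^{-1}}{p/(2-p)}=1$. For any $\psi\in\mathrm H^1(\R^d,\C)$ we have, with integrals in $[0,+\infty]$,
\[
\int_{\R^d}\Big(|\nA\psi|^2+\mu\,\frac{\phi(\theta)}{\rho^2}\,|\psi|^2\Big)\,dx\ge\frac{(d-2)^2}4\int_{\R^d}\frac{|\psi|^2}{|x|^2}\,dx+\big(a^2+\mu\big)\int_{\R^d}\frac{|\psi|^2}{\rho^2}\,dx\,.
\]
\end{corollary}
\begin{proof}
For $f\in\mathrm H^1(\Su,\C)$, H\"older's inequality gives $\nrm fp^2\le\iS{\phi\,|f|^2}$. By Theorem~\ref{Thm:Main}, or by~\eqref{Parseval} if $a=1/2$, we obtain the Keller-Lieb-Thirring estimate
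\[
\nrm{f'-i\,a\,f}2^2+\mu\iS{\phi\,|f|^2}\ge\big(a^2+\mu\big)\,\nrm f2^2\,.
\]
We apply it to $\psi$ in the variable $\theta$, divide by $\rho^2$ and integrate. This settles $d=2$. If $d=3$ and $r=|x|$, the unused terms satisfy $|\partial_\rho\psi|^2+|\partial_z\psi|^2\ge|\partial_r\psi|^2$. We conclude with the classical identity
\[
\int_{\R^3}\Big(|\partial_r\psi|^2-\frac{|\psi|^2}{4\,r^2}\Big)\,dx=\int_{\R^3}\Big|\partial_r\psi+\frac\psi{2\,r}\Big|^2\,dx\ge0\,,
\]
which follows from an integration by parts and density.
\end{proof}

\subsection{The endpoint \texorpdfstring{$p=1$}{p=1}}\label{Sec:One}

The statement on the torus in~\cite{BDELL} also allows $p=1$. Theorems~\ref{Thm:Main} and~\ref{Thm:Torus} remain true for this exponent, with one exception concerning optimal functions: if $(a,\mu)=(0,1)$, then $1+\cos\theta$ is optimal on $\Su$ and $1+\cos x$ is optimal on $\T$.

Indeed,~\eqref{BE} is now the Poincar\'e inequality, so the statements on the optimal constants are proved as before. By Parseval's identity, equality in~\eqref{BE} means that $u=\alpha+\beta\cos(\theta-\theta_0)$ with $\alpha\ge|\beta|$. If $\beta\neq0$, then~\eqref{EHL} is strict, because
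\[
\nrm{u^{-1}}2^{-2}=\alpha^2\,\big(1-\beta^2/\alpha^2\big)^{3/2}>\alpha^2-\tfrac32\,\beta^2=\nrm u2^2-4\,\nrm{u'}2^2\,.
\]
In case~(i) we thus still have $\mathcal F[u]>0$ for all non-constant $u$, provided $a>0$ or $\mu<1$.

On the torus, equality in~\eqref{Excess} gives $\partial_x\psi=0$ if $\mu<1$ or if $v$ is constant. Suppose that $\mu=1$, $a>0$, and $\psi$ is optimal with $v$ non-constant. Since $v'$ is the mean in $y$ of $\partial_x|\psi|$, equality in~\eqref{Excess} forces $\partial_x|\psi|=v'$. Hence $|\psi|=v(x)+g(y)$ with $g$ of mean zero. For a.e.~$x$, the function $v(x)+g$ gives equality in~\eqref{Scalar}. By analyticity in $c$, so does $c+g$ for every $c>-\min g$. Letting $c\to+\infty$ yields $\lambda_{a,1}(1)=a^2+1$, which contradicts~(ii).

\subsection{The superquadratic range}\label{Sec:Super}

The same substitution works for $p>2$. The proof of Lemma~\ref{Lem:Pointwise} applies as long as $p\le3$, since $D'''$ still has the sign of $s-1$. For $p>3$, write $D'''=2\,(p-1)\,w^{-5}\,(1-e^h)$ with $h(s)=(p-3)\log s+5\log w(s)$. The function $h$ is strictly concave, with $h(0_+)=-\infty$, $h(1)=0$ and $h'(1)=-\frac23\,(p+2)<0$. So there is an $s_0\in(0,1)$ such that $D'''$ is positive on $(0,s_0)$ and has the sign of $s-1$ for $s>s_0$. As before, $D'$ has the sign of $s-1$ for $s\ge s_0$. On $[0,s_0]$, the function $D'$ is convex and negative at both ends, hence negative. Thus Lemma~\ref{Lem:Pointwise} holds for all $p>2$.

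In the proof of Proposition~\ref{Prop:BE}, the sign of $2-p$ and Bernoulli's inequality are both reversed, and we get $(p-2)\,\nrm{u'}2^2\ge\nrm up^2-\nrm u2^2$. With Lemma~\ref{Lem:Phase} and Corollary~\ref{Cor:EHL}, this recovers the optimal inequality of~\cite{DELL}: for all $a\in[0,1/2]$ and $p>2$,
\[
\nrm{\psi'-i\,a\,\psi}2^2-a^2\,\nrm\psi2^2\ge\frac{1-4\,a^2}{p-2}\,\big(\nrm\psi p^2-\nrm\psi2^2\big)\quad\forall\,\psi\in\mathrm H^1(\Su,\C)\,.
\]

\end{document}
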